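\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\by}{\boldsymbol y}
\newcommand{\be}{\boldsymbol e}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\BH}{\overline H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ket}[1]{|#1\rangle}

\title{Completeness and Spectral Position of the Algebraic States\\
of Spin Hamiltonians with Near-Neighbors Interactions}
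\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the algebraic eigenfunctions of the three near-neighbors spin models of Enciso, Finkel, Gonz\'alez-L\'opez and Rodr\'iguez, for $N\ge5$ particles of arbitrary spin. The list contains a new state of the trigonometric model. We also prove that the lowest levels of the rational model are algebraic. For every number of particles, spin and coupling its gap is exactly $2\om$, with an explicit first excited eigenspace, and the four lowest levels of its scalar reduction are found with their multiplicities.
\end{abstract}

\section{Introduction}

The models of Calogero~\cite{Ca} and Sutherland~\cite{Su} describe $N$ particles with inverse-square interactions between all pairs. Their spectra are known completely, and so are those of their spin versions, which can be solved with exchange operators~\cite{Du,Po}. In these models there is a basis of eigenfunctions of the form ground state times symmetric polynomial.

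Auberson, Jain and Khare~\cite{JK,AJK} showed that the ground state keeps its product form when the two-body interaction is restricted to nearest neighbors, provided that a three-body term is added. Some excited states were found in~\cite{AJK,EGKP}, and supersymmetric spin versions in~\cite{DG}. Later work has dealt with interactions of any finite range~\cite{PBOC,TJK} and with product ground states for other potentials and graphs~\cite{BCFG,SC}.

Enciso, Finkel, Gonz\'alez-L\'opez and Rodr\'iguez~\cite{E05,E06,E07} introduced three spin models of this kind. They constructed invariant flags of symmetric polynomials, and computed the corresponding \emph{algebraic} eigenfunctions in closed form. The largest flags known to us are those of~\cite{E07}, where one family is added to the list in~\cite{E06}. Two questions remain. The first is whether there are further algebraic states; for scalar models, related questions are raised in~\cite{EGKP,TJK}. The second is where these states lie in the spectrum, which they do not exhaust. For the spin chain obtained from the rational model at infinite coupling, numerical evidence that the lowest levels are algebraic was given in~\cite{E08}.

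In this article we answer the first question for the three models and the second for the rational one. Several of our tools come from elsewhere. The relation between spin Hamiltonians and differential forms is that of supersymmetric quantum mechanics~\cite{Wi,DG}, and intertwining by the exterior derivative is an established method for eigenvalue bounds~\cite{Jo,BJ,LP}. The sign property of three antisymmetric spins on a ring is that of odd compounds of cyclic tridiagonal matrices~\cite{BSZM}. Our gap theorem resembles Aldous' conjecture, proved in~\cite{CLR}, but that result concerns fixed couplings, whereas here the couplings depend on the moving particles.

Section~\ref{S:main} contains the definitions and the main results. In Section~\ref{S:gauge} we describe the gauge Hamiltonians. In Section~\ref{S:inv} we find their largest invariant spaces of symmetric polynomials, which are diagonalized in Section~\ref{S:alg}. Section~\ref{S:spec} is devoted to the bottom of the spectrum.

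\section{Main results}\label{S:main}

Let $\Sigma=(\CC^{2M+1})^{\otimes N}$, with $N\ge3$, and let $S_{ij}$ exchange the spins $i$ and $j$. Indices are taken modulo $N$. The Hamiltonians of~\cite{E06} are $H_\ep=-\sum_i\pa_{x_i}^2+V_\ep$, where
\begin{align*}
V_0&=\om^2r^2+\sum_i\frac{2a^2}{(x_i-x_{i-1})(x_i-x_{i+1})}+\sum_i\frac{2a(a-S_{i,i+1})}{(x_i-x_{i+1})^2},\\
V_1&=\om^2r^2+\sum_i\bigg[\frac{b(b-1)}{x_i^2}+\frac{8a^2x_i^2}{(x_i^2-x_{i-1}^2)(x_i^2-x_{i+1}^2)}
+\frac{4a(x_i^2+x_{i+1}^2)}{(x_i^2-x_{i+1}^2)^2}(a-S_{i,i+1})\bigg],\\
V_2&=2a^2\sum_i\cot(x_i-x_{i-1})\cot(x_i-x_{i+1})+2a\sum_i\csc^2(x_i-x_{i+1})(a-S_{i,i+1}).
\end{align*}
Here $r^2=\sum_ix_i^2$, $\om>0$ and $a,b>1/2$. The configuration space is $x_1<\dots<x_N$, with $x_1>0$ if $\ep=1$ and $x_N<x_1+\pi$ if $\ep=2$. We always take the Friedrichs extension. Table~\ref{T} lists the scalar ground state $\mu$, its energy $E_0$ and the variables $z_i$ used for each model.

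\begin{table}[h]
\centering
\begin{tabular}{cccc}\hline
$\ep$ & $\mu$ & $E_0$ & $z_i$\\ \hline
$0$ & $e^{-\om r^2/2}\prod_i|x_i-x_{i+1}|^a$ & $N\om(2a+1)$ & $x_i$\\
$1$ & $e^{-\om r^2/2}\prod_i|x_i^2-x_{i+1}^2|^ax_i^b$ & $N\om(4a+2b+1)$ & $x_i^2$\\
$2$ & $\prod_i\sin^a|x_i-x_{i+1}|$ & $2Na^2$ & $e^{2\mathrm ix_i}$\\ \hline
\end{tabular}
\caption{Ground states and variables.}\label{T}
\end{table}

A spin function $\Phi(z)$ is \emph{symmetric} if it is invariant under simultaneous permutations of coordinates and spins. We write $\Lambda$ for the projector onto such functions. As in~\cite{E06,E07}, the \emph{algebraic} eigenfunctions are those of the form $\mu\Phi$ with $\Phi$ a symmetric polynomial in $z$. When $\ep=2$, ``polynomial'' will mean Laurent polynomial.

The spins enter $H_\ep$ only through the symmetric group $\fS_N$. It therefore suffices to study functions with values in an irreducible representation $W$ of $\fS_N$, which we call a \emph{sector}. The sectors occurring in $\Sigma$ are the Young diagrams with at most $2M+1$ rows. Let $\one=(1,\dots,1)$ and
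\[
W_1=\CC^N/\CC\one\cong\one^\perp,\qquad W_k=\textstyle\bigwedge^kW_1\cong[N-k,1^k].
\]
The multiplicity of $W_k$ in $\Sigma$ is $\binom{N-1}k\binom{N+2M-k}N$, and $W_0$ gives the scalar model.

Put $\si_k=\sum_iz_i^k$, and let $\tau_k$ be the elementary symmetric polynomials. Let $\bz^k$ be the vector $(z_1^k,\dots,z_N^k)$, regarded as an element of $W_1$. With $\bar x=\frac1N\sum_ix_i$ and $y_i=x_i-\bar x$, define $\by^k$ in the same way, and set
\[
\rho^2=\sum_iy_i^2,\qquad p_3=\sum_iy_i^3,\qquad D=N-1+2aN.
\]

\begin{theorem}\label{main1}
Let $N\ge5$; for $H_0$ it suffices that $N\ge4$. Algebraic eigenfunctions exist only in the sectors $W_0$, $W_1$, $W_2$. The functions below, where $l,m\ge0$ and $k\in\mathbb Z$, are a basis of their linear span.

{\rm1.} For $H_0$, the functions $\mu\,\mathsf H_m(\sqrt{N\om}\,\bar x)\,L_l^{D/2+\nu-1}(\om\rho^2)\,Y$, with energy $E_0+2\om(m+2l+\nu)$. Here $\mathsf H_m$ and $L_l$ are Hermite and Laguerre polynomials, $\nu=\deg Y$, and $Y$ is one of
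\[
1,\quad p_3;\qquad \by,\quad \by^2,\quad p_3\by-\frac3{D+4}\rho^2\by^2;\qquad \by\wedge\by^2 .
\]

{\rm2.} For $H_1$, the functions $\mu L_l^{\alpha+2\nu-1}(\om r^2)\,Y$, with energy $E_0+4\om(l+\nu)$. Here $\alpha=N(2a+b+\frac12)$, $\beta=N(4a+b+\frac32)$, and $Y$ is one of the following polynomials, of degree $\nu$ in $z$:
\[
1,\quad N(\alpha+1)\si_2-\beta\si_1^2;\qquad \bz .
\]

{\rm3.} For $H_2$, the functions $\mu\tau_N^kY$, with energy $E_0+4[n(2a+1)+2kq+Nk^2]$. Here $Y$ is one of
\[
1,\quad\si_1,\quad\si_{-1},\quad\si_1\si_{-1}-\frac N{2a+1};\qquad
\bz,\quad\bz^{-1},\quad\si_{-1}\bz,\quad\si_1\bz^{-1};\qquad \bz\wedge\bz^{-1},
\]
$q$ is its degree, and $n$ is the number of factors $\si_{\pm1},\bz^{\pm1}$ in its first term.
\end{theorem}

For $H_0$ and $H_1$ these functions span the same spaces as the flags of~\cite{E07}, so those flags are maximal. For $H_2$ the last entry is absent from~\cite{E06,E07}. In the notation of those papers it gives the eigenfunctions
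\begin{equation}\label{new}
\mu\,\Lambda\big(\sin(x_1-x_2)\sin(x_2-x_3)\sin(x_3-x_1)\ket s\big),\qquad E=E_0+8(2a+1),
\end{equation}
which exist for spin $M\ge1$.

The next theorem concerns the whole spectrum, with no assumption on the form of the eigenfunctions. Separating the center of mass, we write
\[
\mu^{-1}(H_0-E_0)\mu=2\om(\mathsf n+h),
\]
where $\mathsf n$ is the number operator of the oscillator in $\bar x$ and $h$ acts on functions of $y$.

\begin{theorem}\label{main2}
Let $N\ge3$ and $a>1/2$. The spectrum of $h$ is discrete, and the following statements hold.
\begin{enumerate}
\item In $W_0$, the eigenvalues not exceeding $3$ are $0,2,3$. They are simple, with eigenfunctions $1$, $2\om\rho^2-D$ and $p_3$.
\item In $W_1$, the eigenvalues not exceeding $2$ are $1,2$. They are simple, with eigenfunctions $\by$ and $\by^2$.
\item In the sectors $[N-k,k]$ with $k\ge2$, all eigenvalues are greater than $1$.
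\item In the sectors with three or more rows, $h\ge3$. Up to a factor, the only eigenfunction with eigenvalue $3$ is $\by\wedge\by^2$, in $W_2$.
\end{enumerate}
Likewise, in the sectors with three or more rows $H_2\ge E_0+8(2a+1)$, and the only states of zero momentum with this energy are those in~\eqref{new}.
\end{theorem}

\begin{corollary}
For every spin, the gap of $H_0$ is $2\om$. The first excited eigenspace is $\{\mu\Lambda(x_1\ket s):\ket s\in\Sigma\}$, of dimension $(2M+1)\binom{N-1+2M}{2M}$. The four lowest levels of the scalar model are $E_0+2\om n$, $n=0,1,2,3$, with multiplicities $1,1,2,3$.
\end{corollary}

The scalar gap alone follows from the log-concavity of $\mu$; the content of the corollary lies in the spin sectors and in the higher scalar levels. We do not determine the gaps of $H_1$ and $H_2$, nor whether the bound in part~3 can be raised to $2$. Theorem~\ref{main1} makes no claim about nonsymmetric polynomials.

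\section{Gauge Hamiltonians}\label{S:gauge}

Let $\pa_i=\pa_{z_i}$, $J^0=\sum_iz_i\pa_i$ and
\[
B_{ij}=\frac{z_i^\ep\pa_i-z_j^\ep\pa_j}{z_i-z_j}-\frac{\vartheta_\ep}{(z_i-z_j)^2}(1-S_{ij}),\qquad B=\sum_iB_{i,i+1},
\]
where $\vartheta_0=1$, $\vartheta_1=\frac12(z_i+z_j)$ and $\vartheta_2=z_iz_j$. By \cite[Section~4]{E06}, the operators $\BH_\ep=\mu^{-1}(H_\ep-E_0)\mu$ are
\begin{align*}
\BH_0&=-K_0-2aB+2\om J^0,&K_0&=\textstyle\sum_i\pa_i^2,\\
\tfrac14\BH_1&=-K_1-2aB+\om J^0,&K_1&=\textstyle\sum_i\big(z_i\pa_i^2+(b+\frac12)\pa_i\big),\\
\tfrac14\BH_2&=K_2+2a(B-J^0),&K_2&=\textstyle\sum_i(z_i\pa_i)^2.
\end{align*}

Let $\be_i$ be the standard basis of $\CC^N$, and let $\iota$ denote contraction. The exchange $S_{ij}$ is the reflection along $\be_i-\be_j$. Hence on $W_k$, and also on $\bigwedge^k\CC^N$,
\begin{equation}\label{der}
1-S_{ij}=(\be_i-\be_j)\wedge\iota_{\be_i-\be_j}.
\end{equation}
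It follows that $B_{ij}$ is a derivation for the wedge product. Direct substitution gives
\begin{equation}\label{add}
\begin{aligned}
\ep=0:&\quad B_{ij}(\si_1,\si_2,\si_3,\bz,\bz^2)=\big(0,\,2,\,3(z_i+z_j),\,0,\,\be_i+\be_j\big),\\
\ep=1:&\quad B_{ij}(\si_1,\si_2,\tau_N,\bz)=\big(1,\,2(z_i+z_j),\,0,\,\tfrac12(\be_i+\be_j)\big),\\
\ep=2:&\quad B_{ij}(\si_1,\si_{-1},\tau_N,\bz,\bz^{-1})=\big(z_i+z_j,\,0,\,\tau_N,\,z_i\be_i+z_j\be_j,\,0\big).
\end{aligned}
\end{equation}
Define the rings
\[
\cR_0=\CC[\si_1,\si_2,\si_3],\qquad\cR_1=\CC[\si_1,\si_2,\tau_N],\qquad\cR_2=\CC[\si_1,\si_{-1},\tau_N^{\pm1}],
\]
and let $\cA_\ep$ be the exterior algebra over $\cR_\ep$ generated by the vectors in row $\ep$ of~\eqref{add}. Each value in~\eqref{add} has the form $\psi_i+\psi_j$ with $\sum_i\psi_i\in\cA_\ep$. Thus $B$ preserves $\cA_\ep$. Moreover, $\cA_\ep$ is annihilated by
\[
B_c=\sum_{i<j}c_{ij}B_{ij}
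\]
whenever $c$ is a \emph{balanced} matrix, that is, a symmetric matrix with zero diagonal and zero row sums.

\section{Invariant subspaces}\label{S:inv}

The idea is that symmetry forces $B_c\Phi=0$, and that at each point some of these equations contain no derivatives. We begin with the resulting algebraic operators. For real vectors $\xi,\eta$ with zero sum, supported on a set $J$ of four indices, put
\[
Q(\xi,\eta)=-\frac12\sum_{i<j}(\xi_i\eta_j+\xi_j\eta_i)(1-S_{ij}).
\]
(When $\xi=\eta$ has a single positive entry, this is the operator in the octopus inequality of~\cite{CLR}. We do not use that inequality.)

\begin{lemma}\label{LQ}
On $W_k$, the operator $Q(\xi,\eta)$ is the derivation extending $\frac12(\xi\eta^{\mathsf T}+\eta\xi^{\mathsf T})$. On the sign representation of $\fS_J$ it equals $\xi\cdot\eta$. On the representation $[2,2]$ of $\fS_J$ we have $\det Q(\xi,\xi)=-12\prod_{i\in J}\xi_i$.
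\end{lemma}
\begin{proof}
The first two claims follow from~\eqref{der} and the vanishing of the sums. For the third, let $J=\{1,2,3,4\}$. In $[2,2]$ disjoint transpositions act equally, so $Q(\xi,\xi)=-\sum_{k=1}^3t_k(1-s_k)$. Here the $s_k$ are the three reflections of an equilateral triangle, and the $t_k$ are $\xi_1\xi_2+\xi_3\xi_4$ and its two analogues. The determinant is $3(t_1t_2+t_1t_3+t_2t_3)$. In terms of the elementary symmetric functions of $\xi$ this is $3(\tau_1\tau_3-4\tau_4)$, and $\tau_1=0$.
\end{proof}

\begin{proposition}\label{PA}
Let $N\ge4$. If $\Phi\ne0$ and $\BH_\ep\Phi$ are symmetric polynomials in a sector $W$, then $W=W_k$ with $k\le2$, and $\Phi\in\cA_\ep$.
\end{proposition}
\begin{proof}
Conjugating by a permutation $\pi$ shows that $\sum_iB_{\pi(i),\pi(i+1)}\Phi$ does not depend on $\pi$. Compare a cyclic order containing $p,i,j,q$ consecutively with the one containing $p,j,i,q$. This gives $(B_{pi}+B_{jq}-B_{pj}-B_{iq})\Phi=0$. These combinations span the balanced matrices supported on $J=\{p,i,j,q\}$, so
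\begin{equation}\label{Bc}
B_c\Phi=0\quad\text{for every balanced $c$ supported on four indices.}
\end{equation}
These are identities between rational functions. We may thus evaluate them at a point with distinct positive coordinates $z_i$.

For $i\in J$ let $\xi_i=\prod_{j\in J\setminus\{i\}}(z_i-z_j)^{-1}$, let $\xi_i=0$ otherwise, and put $\xi_i'=z_i\xi_i$. The vector $\xi$ is orthogonal to $\one,\bz,\bz^2$. As $J$ varies, the vectors $\xi$ span $\langle\one,\bz,\bz^2\rangle^\perp$ and the vectors $\xi'$ span $\langle\bz^{-1},\one,\bz\rangle^\perp$.

The first-order part of $B_c$ is $\sum_i\zeta_iz_i^\ep\pa_i$, with $\zeta_i=\sum_{j\ne i}c_{ij}/(z_i-z_j)$. Choose $c_{ij}=\xi_i\xi_j(z_i-z_j)^2$. This matrix is balanced and has $\zeta=0$ at the chosen point. Hence \eqref{Bc} becomes $Q\Phi(z)=0$, where
\[
Q=Q(\xi,\xi),\quad Q(\xi,\xi'),\quad Q(\xi',\xi')\qquad\text{for }\ep=0,1,2\text{ respectively}.
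\]

By Lemma~\ref{LQ}, $Q$ equals $\sum_iz_i^\ep\xi_i^2>0$ on the sign representation of $\fS_J$. For $\ep=0,2$ it is invertible on $[2,2]$. For $\ep=1$ it is so at generic points, because under $z\mapsto z+t\one$ we have $t^{-1}Q(\xi,\xi')\to Q(\xi,\xi)$ as $t\to\infty$. Thus $\Phi$ has no component of type $[1^4]$ or $[2,2]$ under $\fS_J$. The values of $\Phi$ span $W$, since their span is invariant. By the branching rule, the diagram of $W$ contains neither $[1^4]$ nor $[2,2]$. So $W=W_k$ with $k\le2$.

On $W_k$ the kernel of $Q(\xi,\xi)=\xi\wedge\iota_\xi$ is $\ker\iota_\xi$, and likewise for $\xi'$. The matrix $\frac12(\xi\xi'^{\mathsf T}+\xi'\xi^{\mathsf T})$ has two nonzero eigenvalues, whose sum $\xi\cdot\xi'$ is also nonzero. Hence the kernel of $Q(\xi,\xi')$ is $\ker\iota_\xi\cap\ker\iota_{\xi'}$. Varying $J$, we find that $\Phi(z)$ lies in the $k$-th exterior power of
\[
\langle\bz,\bz^2\rangle,\quad\langle\bz\rangle,\quad\langle\bz,\bz^{-1}\rangle\ \subset W_1\qquad\text{for }\ep=0,1,2.
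\]

Expand $\Phi$ in wedge products of these vectors. The coefficients are symmetric rational functions. By Cramer's rule they are regular wherever $z$ has three distinct entries (and $\tau_N\ne0$ if $\ep=2$). The exceptional set has codimension $N-2\ge2$, so the coefficients are polynomials.

Since $B_c$ kills the wedge products, \eqref{Bc} implies $B_cf=0$ for each coefficient $f$. Take $B_c=B_{pi}+B_{jq}-B_{pj}-B_{iq}$. Its vector $\zeta$ is nonzero, supported on $J$ and orthogonal to $\one,\bz,\bz^2$, so it is a nonzero multiple of $\xi$. Therefore $(z_i^\ep\pa_if)_i\in\langle\one,\bz,\bz^2\rangle$. This says that $\dd f$ is a combination of the differentials of $\tau_1,\tau_2,\tau_3$ if $\ep=0$, of $\tau_1,\tau_2,\tau_N$ if $\ep=1$, and of $\tau_1,\tau_{N-1},\tau_N$ if $\ep=2$. Writing $f$ in terms of $\tau_1,\dots,\tau_N$, we conclude that $f\in\cR_\ep$.
\end{proof}

\begin{theorem}\label{TM}
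Let $N\ge5$, or $N\ge4$ if $\ep=0$. Every space of symmetric polynomials invariant under $\BH_\ep$ is contained, sector by sector, in
\begin{align*}
\cM_0&=\CC[\si_1,\si_2]\,\big\langle1,\ \si_3,\ \bz,\ \bz^2,\ \si_3\bz,\ \bz\wedge\bz^2\big\rangle,\\
\cM_1&=\CC[\si_1]\,\big\langle1,\ \si_2,\ \bz\big\rangle,\\
\cM_2&=\CC[\tau_N^{\pm1}]\,\big\langle1,\ \si_1,\ \si_{-1},\ \si_1\si_{-1},\ \bz,\ \bz^{-1},\ \si_{-1}\bz,\ \si_1\bz^{-1},\ \bz\wedge\bz^{-1}\big\rangle.
\end{align*}
\end{theorem}
\begin{proof}
Let $\Phi$ belong to such a space. By Proposition~\ref{PA}, both $\Phi$ and $\BH_\ep\Phi$ lie in $\cA_\ep$. Since $B$ and $J^0$ preserve $\cA_\ep$, we get $K_\ep\Phi\in\cA_\ep$. For $f\in\cR_\ep$ write $f_k=\pa f/\pa\si_k$ and $f_\tau=\pa f/\pa\tau_N$. Modulo $\cR_\ep$, the chain rule gives
\[
K_0f\equiv9f_{33}\si_4,\quad
K_1f\equiv4f_{22}\si_3+\big(\tau_Nf_{\tau\tau}+(b+\tfrac12)f_\tau\big)\tau_{N-1},\quad
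K_2f\equiv f_{11}\si_2+f_{-1,-1}\si_{-2}.
\]
Under our assumption on $N$, the elements $\si_4$, respectively $\si_3,\tau_{N-1}$, respectively $\si_2,\si_{-2}$, are algebraically independent over $\cR_\ep$. Also, $\tau_Nf_{\tau\tau}+(b+\frac12)f_\tau=0$ forces $f_\tau=0$ for a polynomial. So $K_\ep f\in\cR_\ep$ if and only if
\begin{equation}\label{cond}
f_{33}=0\ \ (\ep=0),\qquad f_{22}=f_\tau=0\ \ (\ep=1),\qquad f_{11}=f_{-1,-1}=0\ \ (\ep=2).
\end{equation}
This settles the sector $W_0$.

In the other sectors, the cross terms in Leibniz's rule produce new vectors:
\[
\begin{array}{ccc}
\ep&\Phi&\text{terms of $K_\ep\Phi$ containing new vectors}\\ \hline
0&f\bz+g\bz^2&12g_3\,\bz^3\\
0&g\,\bz\wedge\bz^2&12g_3\,\bz\wedge\bz^3\\
1&f\bz&4f_2\,\bz^2\\
2&f\bz+g\bz^{-1}&2f_1\,\bz^2+2g_{-1}\,\bz^{-2}\\
2&g\,\bz\wedge\bz^{-1}&2g_1\,\bz^2\wedge\bz^{-1}+2g_{-1}\,\bz\wedge\bz^{-2}
\end{array}
\]
Any $N$ consecutive powers $\bz^k\in\CC^N$ are linearly independent over the rational functions, so the displayed coefficients vanish. The remaining coefficients of $K_\ep\Phi$ equal $K_\ep f$ and $K_\ep g$ modulo $\cR_\ep$. Hence $f$ and $g$ also satisfy~\eqref{cond}. Together these conditions say that $\Phi\in\cM_\ep$.
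\end{proof}

\section{Algebraic eigenfunctions}\label{S:alg}

The polynomials in Theorem~\ref{main1} are bases of the spaces $\cM_\ep$, by triangularity. To prove that theorem it remains to check that they are eigenfunctions. The following computations hold for all $N\ge3$.

Let $\ep=0$ and $T=K_0+2aB$. Recall that $\one=0$ in $W_1$, so that $\by=\bz$ and $\by^2=\bz^2-2\bar x\bz$. By~\eqref{add}, $T$ annihilates $1$, $p_3$, $\by$, $\by^2$ and $\by\wedge\by^2$, and $T\rho^2=2D$. Further,
\[
T(p_3\by)=6\by^2,\qquad T(\rho^2\by^2)=2(D+4)\by^2 .
\]
So each of the six polynomials $Y$ is homogeneous, translation invariant and killed by $T$. Consequently
\[
T\big(g(\bar x,\rho)Y\big)=\Big(\frac1Ng_{\bar x\bar x}+g_{\rho\rho}+\frac{D+2\nu-1}\rho\,g_\rho\Big)Y,
\]
and the eigenvalue equation separates into those of Hermite and Laguerre.

For $\ep=1$, the operator $T=K_1+2aB$ maps $\bz$, $\si_2$ and $\si_1^2$ to $0$, $2\beta\si_1/N$ and $2(\alpha+1)\si_1$. It thus kills the three polynomials $Y$. Then $T(g(\si_1)Y)=(\si_1g''+(\alpha+2\nu)g')Y$, which again leads to Laguerre's equation.

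For $\ep=2$, the derivation $B-J^0$ kills $\tau_N$ and fixes $\si_{\pm1}$ and $\bz^{\pm1}$. The operator $K_2$ also fixes the latter four. Its cross terms in $\si_1\si_{-1}$ equal $-2N$. In $\si_{\mp1}\bz^{\pm1}$ they equal $-2\cdot\one=0$, and in $\bz\wedge\bz^{-1}$ they equal $-2\sum_i\be_i\wedge\be_i=0$. Hence $\frac14\BH_2Y=n(2a+1)Y$, and the factor $\tau_N^k$ adds $2kq+Nk^2$ to this eigenvalue. This completes the proof of Theorem~\ref{main1}.

\begin{remark}
Part 3 of Theorem~\ref{main1} fails for $N=4$. In that case $\tau_{N-2}=\tau_2$, and the same rules show that $\mu(\si_1^2-\tau_4\si_{-1}^2)$ is a further eigenfunction of $H_2$, with energy $E_0+16(a+1)$.
\end{remark}

\begin{remark}
Theorem~\ref{TM} and the above diagonalization remain valid if $aB$ is replaced by $\sum_{i<j}a_{ij}B_{ij}$, for any symmetric couplings that have constant row sums $2a$ and are not all equal. Indeed, the balanced matrices form the irreducible representation $[N-2,2]$, so \eqref{Bc} still holds, and the action on $\cA_\ep$ depends only on the row sums. In particular, for $N\ge5$ the scalar states found in~\cite{TJK} for truncated models on a circle are, up to boosts, the only algebraic ones, unless all pairs interact.
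\end{remark}

\section{The bottom of the spectrum}\label{S:spec}

We now prove Theorem~\ref{main2}. By scaling we may take $\om=1/2$. The \emph{edges} are the $N$ pairs $e=\{i,i+1\}$, with lengths $\ell_e=|x_i-x_{i+1}|$. We call $\{N,1\}$ the \emph{closing edge}. Put
\[
\Omega=\Big\{y_1<\dots<y_N,\ \sum_iy_i=0\Big\},\qquad
\varphi=\frac{\rho^2}2-2a\sum_e\log\ell_e,\qquad \dd m=e^{-\varphi}\dd y .
\]
Then $h=h^{\rm sc}+A$, where
\[
h^{\rm sc}=-\Delta+\nabla\varphi\cdot\nabla,\qquad A=\sum_ec_e(1-S_e),\qquad c_e=2a/\ell_e^2 .
\]
The quadratic form of $h$ in $L^2(\Omega,m;W)$ is $\cE(\Phi)=\int(|\nabla\Phi|^2+\langle\Phi,A\Phi\rangle)\,\dd m$. On $W_1$ we have
\begin{equation}\label{hess}
\operatorname{Hess}\varphi=1+A\ge1 .
\end{equation}

\begin{lemma}\label{Ldom}
Every $\Phi\in L^2(m)\cap H^1_{\rm loc}$ with $\cE(\Phi)<\infty$ belongs to the form domain of $h$. The spectrum of $h$ is discrete. If $\Phi$ is an eigenfunction, then $\rho\Phi\in L^2(m)$ and $\cE(\rho\Phi)<\infty$.
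\end{lemma}
\begin{proof}
The bounded functions $\Phi\min(1,t/|\Phi|)$ converge to $\Phi$ in the form norm as $t\to\infty$. A bounded function can be cut off at infinity, and then at distance $s$ from the walls at a cost $O(s^{2a-1})$, which tends to zero. Mollification proves the first claim.

By~\eqref{hess} and the convexity of $\Omega$, the measure $m$ satisfies a logarithmic Sobolev inequality~\cite{BL}. Hence $|\Phi|^2$ is uniformly integrable on bounded subsets of the form domain. By Rellich's theorem on compact subsets of $\Omega$, the form domain is then compactly embedded in $L^2(m)$.

Integrating by parts with $\operatorname{div}(ye^{-\varphi})=(D-\rho^2)e^{-\varphi}$ gives $\|\rho\Phi\|^2\le2D\|\Phi\|^2+4\cE(\Phi)$, first for test functions and then on the form domain. If $h\Phi=\lambda\Phi$ and $\chi=\min(\rho,t)$, then
\[
\cE(\chi\Phi)=\lambda\|\chi\Phi\|^2+\int|\nabla\chi|^2|\Phi|^2\,\dd m\le\lambda\|\rho\Phi\|^2+\|\Phi\|^2 .
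\]
Letting $t\to\infty$ proves the last claim.
\end{proof}

In particular, the polynomials of Section~\ref{S:alg} that depend only on $y$ are eigenfunctions of the self-adjoint operator $h$.

The next step reduces the large sectors to problems with three or four marked sites. A \emph{pattern} $I$ is either a set of three indices or an unordered pair of disjoint two-element sets. We use one type at a time. Let $\Pi_I$ be the antisymmetrizer in the three indices, or the product of the antisymmetrizers of the two pairs. An edge $e$ is \emph{internal} to $I$ if it is contained in the triple, or equals one of the pairs; in that case $S_e\Pi_I=-\Pi_I$. We write $eI$ for the image of $I$ under the transposition $e$.

By Schur's lemma, $\sum_I\Pi_I$ is a scalar $\gamma$ on each sector. For triples, $\gamma>0$ if the diagram has at least three rows. For pairs, $\gamma>0$ if it contains $[2,2]$. Given a set of edges $\Gamma$ and smooth positive functions $F_I$ on $\Omega$, define
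\[
(GF)_I=h^{\rm sc}F_I+\sum_{e\text{ internal}}2c_eF_I+{\sum_e}'c_e(F_I-F_{eI}).
\]
The primed sum runs over the edges of $\Gamma$ that are not internal to $I$.

\begin{lemma}\label{Lcomp}
Suppose that $(GF)_I\ge\lambda F_I$ for all $I$. For $\Phi$ in the form domain write $\Phi_I=\Pi_I\Phi=F_I\eta_I$. Then
\begin{multline*}
\gamma\big(\cE(\Phi)-\lambda\|\Phi\|^2\big)\ge\sum_I\int\bigg[\Big(\frac{(GF)_I}{F_I}-\lambda\Big)|\Phi_I|^2+F_I^2|\nabla\eta_I|^2\\
+\frac12{\sum_e}'c_eF_IF_{eI}|\eta_I-S_e\eta_{eI}|^2\bigg]\dd m .
\end{multline*}
\end{lemma}
\begin{proof}
All terms on the right are nonnegative, so by Fatou's lemma we may assume that $\Phi$ is a test function. We have $\gamma|\nabla\Phi|^2=\sum_I|\nabla\Phi_I|^2$, and the usual ground state substitution gives
\[
\int|\nabla\Phi_I|^2\dd m=\int\Big(F_I^2|\nabla\eta_I|^2+\frac{h^{\rm sc}F_I}{F_I}|\Phi_I|^2\Big)\dd m .
\]
Since $\Pi_IS_e=S_e\Pi_{eI}$, we also have
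\[
\gamma\langle\Phi,(1-S_e)\Phi\rangle=\frac12\sum_I|\Phi_I-S_e\Phi_{eI}|^2 .
\]
If $e$ is internal to $I$, the pattern $I$ contributes $2|\Phi_I|^2$. Otherwise we discard its contribution when $e\notin\Gamma$. When $e\in\Gamma$ we use
\[
|\Phi_I-S_e\Phi_{eI}|^2=F_IF_{eI}|\eta_I-S_e\eta_{eI}|^2+\Big(1-\frac{F_{eI}}{F_I}\Big)|\Phi_I|^2+\Big(1-\frac{F_I}{F_{eI}}\Big)|\Phi_{eI}|^2 .
\]
Summing over $I$ and $e$ yields the result.
\end{proof}

\begin{proof}[Proof of part 4 and of the statement on $H_2$]
Take triples, and let $\Gamma$ contain all edges. For $I=\{i<j<k\}$ put $\be_I=\be_i\wedge\be_j\wedge\be_k$. If $e$ is internal, then $S_e\be_I=-\be_I$. Otherwise $S_e\be_I=\be_{eI}$. This holds for the closing edge too, because a cyclic permutation of three indices is even. Thus $G$ is the operator $h$ on $\bigwedge^3\CC^N$, written in the basis $\be_I$.

By Section~\ref{S:alg}, $F=\one\wedge\by\wedge\by^2$ satisfies $GF=3F$. Its components
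\[
F_I=(x_j-x_i)(x_k-x_i)(x_k-x_j)
\]
are positive on $\Omega$. Lemma~\ref{Lcomp} therefore gives $h\ge3$.

If $h\Phi=3\Phi$, the lemma shows that the $\eta_I$ are constant and that $\eta_{eI}=S_e\eta_I$ for $e$ not internal. For $e$ internal we have $S_e\eta_I=-\eta_I$. Hence $\be_I\mapsto\eta_I$ defines an intertwiner $\mathcal J:\bigwedge^3\CC^N\to W$, and $\gamma\Phi=\sum_I\Phi_I=\mathcal JF$. The function $F$ takes values in $\one\wedge W_2\cong W_2$. By Schur's lemma, $W=W_2$ and $\Phi$ is a multiple of $\by\wedge\by^2$.

For $H_2$ the center of mass contributes a nonnegative energy, so it suffices to consider zero momentum. Add the condition $y_N<y_1+\pi$ to $\Omega$, and take $\dd m=\mu^2\dd y$, $c_e=2a\csc^2\ell_e$ and $h=\BH_2$. Lemma~\ref{Lcomp} and the first claim of Lemma~\ref{Ldom} are unchanged. The components of $\one\wedge\bz\wedge\bz^{-1}$ are a common constant times
\[
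F_I=\sin(x_j-x_i)\sin(x_k-x_i)\sin(x_k-x_j)>0,
\]
and $GF=8(2a+1)F$. The same argument applies.
\end{proof}

For two rows no algebraic eigenfunction is available, and we use a supersolution instead.

\begin{proof}[Proof of part 3]
Take patterns made of two pairs, and let $\Gamma$ contain all edges but the closing one. Let $u$ and $v$ be the distances between the particles of the first and of the second pair, let $w=x_N-x_1$, and set
\[
F_I=\frac{uv}{u+v}.
\]
This function is homogeneous of degree one, and $-\Delta F_I=4(u^2+v^2)/(u+v)^3$. Collecting the drift and exchange terms of each edge, we obtain
\begin{equation}\label{GF}
(GF)_I=F_I+\frac{4(u^2+v^2)}{(u+v)^3}+\frac{2a}{(u+v)^2}\sum_eg_e ,
\end{equation}
where the $g_e$ are as follows.

(a) If $e$ is the first pair, then $g_e=2v$. If it is the second, then $g_e=2u$.

(b) Suppose that $e\in\Gamma$ is not internal. The transposition $e$ changes $(u,v)$ into $(u',v')=(u+\delta\ell_e,v+\delta'\ell_e)$, with $\delta,\delta'\in\{0,\pm1\}$. Writing $F(u,v)$ for $F_I$, we get
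\[
g_e=\frac{(u+v)^2}{\ell_e^2}\big[(u'-u)F_u+(v'-v)F_v+F(u,v)-F(u',v')\big]=\frac{(\delta v-\delta'u)^2}{u'+v'}\ge0 .
\]

(c) If the closing edge is not internal, then $g_e=-(\chi v^2+\chi'u^2)/w$. Here $\chi=1$ if the first pair contains $1$ or $N$, and $\chi=0$ otherwise; $\chi'$ is defined likewise for the second pair.

We claim that $\sum_eg_e\ge0$. Only (c) can be negative. Since $u'+v'\le2w$, an edge of type (b) with $\delta\delta'\le0$ satisfies
\[
g_e\ge\frac{\delta^2v^2}{2w}+\frac{\delta'^2u^2}{2w}.
\]
Assign these two terms to the first and second pair, respectively. It is enough to show that a pair containing exactly one of $1,N$ receives at least what it costs in (c). By symmetry we may assume that it is the first pair and equals $\{1,j\}$, with $j<N$. Its cost is $v^2/w$. Let the second pair be $\{k<l\}$.

If $j=2$, then (a) provides $2v\ge v^2/w$. If $j>2$, the edges $\{1,2\}$, $\{j-1,j\}$ and $\{j,j+1\}$ are distinct and of type (b), with $\delta=-1,-1,+1$. For the first edge $\delta'\ge0$. For the second, $\delta\delta'>0$ only if $k=j-1$. For the third, $\delta\delta'>0$ only if $k=j+1$. So at least two of the three edges have $\delta\delta'\le0$, and together they provide $v^2/w$. This proves the claim.

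By~\eqref{GF}, $(GF)_I>F_I$ everywhere. Lemma~\ref{Lcomp} then gives $\cE(\Phi)>\|\Phi\|^2$ for every $\Phi\ne0$.
\end{proof}

The remaining two sectors are controlled by $W_2$. We identify $W_k$-valued functions with $k$-forms on $\Omega$, so that $\by=\dd(\rho^2/2)$ and $\by^2=\dd(p_3/3)$. By~\eqref{der} and~\eqref{hess}, the Witten Laplacian $\dd\dd^*+\dd^*\dd$ of the measure $m$ acts on $k$-forms as $h+k$.

\begin{lemma}\label{Lsusy}
Let $h\Phi=\lambda\Phi$ in $W_k$, with $k=0$ or $1$. Then $\dd\Phi$ is zero or an eigenfunction with eigenvalue $\lambda-1$. If $k=1$ and $\dd\Phi=0$, then $\by\wedge\Phi$ is zero or an eigenfunction with eigenvalue $\lambda+1$.
\end{lemma}
\begin{proof}
The only delicate point is the domain of $h$. The sets $\Omega_R=\{\varphi<R\}$, for large $R$, are smooth, convex and relatively compact in $\Omega$, and they exhaust $\Omega$. Let $\mathcal L_R$ be the Witten Laplacian on $\Omega_R$ with absolute (Neumann) boundary conditions. We use two standard facts; see \cite[Theorem~1.1 and Section~3]{LP}. First, the resolvent of $\mathcal L_R$ commutes with $\dd$ on forms that are smooth up to the boundary. Second, its quadratic form on $j$-forms equals
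\[
\int_{\Omega_R}\big(|\nabla\Theta|^2+\langle\Theta,(j+A)\Theta\rangle\big)\,\dd m
\]
plus a boundary term, which is nonnegative because $\Omega_R$ is convex.

Let $\Psi\in L^2(m)$ be a $j$-form and $\Theta_R=(1+\mathcal L_R)^{-1}\Psi$. By the second fact, the norms and energies of the $\Theta_R$ are bounded uniformly in $R$. Any weak local limit $\Theta$ thus has finite norm and energy, and solves $(1+j+h)\Theta=\Psi$ in $\Omega$. By Lemma~\ref{Ldom}, $\Theta=(1+j+h)^{-1}\Psi$. Apply this to $\Phi$ and to $\dd\Phi$, which are smooth in $\Omega$ and square integrable. The first fact gives
\[
(1+k+\lambda)^{-1}\dd\Phi=(2+k+h)^{-1}\dd\Phi,
\]
which proves the first assertion.

Since $h\by=\by$ and $A$ is a derivation, Leibniz's rule gives $h(\by\wedge\Phi)=(\lambda+1)\by\wedge\Phi-2\,\dd\Phi$ pointwise. For $n=\be_i-\be_{i+1}$ we have $\iota_n(\by\wedge\Phi)=(x_i-x_{i+1})\Phi-(\iota_n\Phi)\by$. Together with $\cE(\rho\Phi)<\infty$, this shows that $\by\wedge\Phi$ has finite norm and energy. The second assertion now follows from Lemma~\ref{Ldom}.
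\end{proof}

\begin{proof}[Proof of parts 1 and 2]
Let $\Phi$ be an eigenfunction in $W_1$ with eigenvalue $\lambda\le2$. By Lemma~\ref{Lsusy} and part~4, $\dd\Phi=0$. The same two results give $\by\wedge\Phi=c\,\by\wedge\by^2$, where $c=0$ unless $\lambda=2$. Subtracting the closed eigenfunction $c\by^2$, we may assume that $\by\wedge\Phi=0$, that is, $\Phi=g\by$. Then $\dd g\wedge\by=0$. The spherical sections of $\Omega$ are connected, so $g$ depends only on $\rho$. The eigenfunctions $L_l^{D/2}(\rho^2/2)\by$ are complete among the square integrable forms $g(\rho)\by$, and have eigenvalues $2l+1$. Hence $\Phi$ vanishes or is a multiple of $\by$, with $\lambda=1$. This proves part~2.

Finally, let $f$ be a scalar eigenfunction with $\lambda\le3$. By Lemma~\ref{Lsusy} and part~2, either $\dd f=0$, or $\lambda=2$ and $\dd f$ is a multiple of $\by$, or $\lambda=3$ and $\dd f$ is a multiple of $\by^2$. The eigenvalue equation fixes the constant of integration. Thus $f$ is a multiple of $1$, $\rho^2-D$ or $p_3$.
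\end{proof}

The corollary follows by adding the center of mass. The level $E_0+2\om$ comes only from $\bar x$ in $W_0$ and from $\by$ in $W_1$, and together these give all symmetric spin functions that are linear in $x$. In the scalar model, the multiplicity of $E_0+2\om n$ for $n\le3$ is the number of $\lambda\in\{0,2,3\}$ with $\lambda\le n$.

\end{document}
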